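\documentclass[10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cF}{\mathcal F}
\newcommand{\ep}{\epsilon}
\newcommand{\ls}{\lesssim}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Av}{Av}

\begin{document}
\title{Modified Scattering for the Time-Dependent Kohn--Sham Equation\\ in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
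\maketitle

\begin{abstract}
We consider the scattering-critical Kohn--Sham equation
\[
i\partial_t\gamma=\Big[-\frac12\Delta+\lambda|\cdot|^{-1}*\rho_\gamma+\mu\rho_\gamma^{1/d},\gamma\Big],\qquad\lambda,\mu\in\RR .
\]
Kawamoto, Lee, Yang and You proved optimal decay of the density and modified scattering for small weighted data when $d=2,3$. In higher dimensions the nonlinearity has fewer than $d/2$ derivatives. We prove both conclusions for $4\le d\le7$, for every weight $m>d/2$ and all signs of the couplings, without any nonvanishing assumption. We also show that the theorem is false for every $d\ge9$ and $\mu\ne0$: there are arbitrarily small Schwartz data whose density does not stay bounded. Only $d=8$ is left open.
\end{abstract}

\section{Introduction}

\subsection{Background and Previous Results}

Let $\gamma(t)$ be a nonnegative trace-class operator on $L^2(\RR^d)$ with density $\rho_\gamma(t,x)=\gamma(t,x,x)$. This paper concerns the Cauchy problem
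\begin{equation}\label{KS}
i\partial_t\gamma=\Big[-\frac12\Delta+V(\rho_\gamma),\gamma\Big],\qquad\gamma(1)=\gamma_1,\qquad V(\rho)=\lambda|\cdot|^{-1}*\rho+\mu\rho^{1/d}.
\end{equation}
Along a localized free solution both parts of $V$ have size $1/t$, so one expects scattering with a logarithmic phase.

In rank one, Hayashi and Naumkin \cite{HN} proved modified scattering for small data, with $d\le3$ for the power nonlinearity. The final state problem was solved in the same dimensions in \cite{Oz,GO}, and recently for large final states by Shen and Wu \cite{SW}. In arbitrary dimension, Cazenave and Naumkin \cite{CN} treated a class of rapidly oscillating data whose solutions never vanish.

For density matrices, Pusateri and Sigal \cite{PS} proved scattering for weak short-range interactions and conjectured modified scattering in the critical case. Nguyen and You \cite{NY} proved it for $d=3$, $\mu=0$. Kawamoto, Lee, Yang and You \cite{KLYY} proved it for \eqref{KS} with $d=2,3$, and this is the work closest to ours. The same authors later reached all $d\ge2$ for the Hartree--Fock equation \cite{KLYY2}, whose nonlinearity is polynomial.

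The restriction $d\le3$ comes from the map $z\mapsto|z|^{2/d}z$. It has $1+2/d$ derivatives, whereas a pointwise bound requires more than $d/2$. Solutions really do lose regularity at their zeros \cite{CDW,PT}. We know of no published theorem, even in rank one, that covers all small localized data when $d\ge4$ and $\mu\ne0$.

\subsection{Main Results}

Write $U(t)=e^{it\Delta/2}$ and $\av{\mathrm J(t)}^m=U(t)\av x^mU(-t)$. Let $\cF$ be the unitary Fourier transform. A \emph{solution} of \eqref{KS} is a nonnegative mild solution, continuous in the trace class $\mathfrak S^1$, whose density is bounded on compact time intervals.

\begin{theorem}\label{main}
Let $4\le d\le7$, $m>d/2$ and $\lambda,\mu\in\RR$. There is $\delta'>0$ such that the following holds for all sufficiently small $\ep_0$. If $\gamma_1\ge0$ and
\[
\|\av{\mathrm J(1)}^m\gamma_1\av{\mathrm J(1)}^m\|_{\mathfrak S^1}\le\ep_0^2,
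\]
then \eqref{KS} has a unique solution on $[1,\infty)$. It satisfies $\av{\mathrm J}^{m'}\gamma\av{\mathrm J}^{m'}\in C([1,\infty);\mathfrak S^1)$ for some $m'>d/2$, and
\begin{equation}\label{decay}
\|\rho_\gamma(t)\|_{L^q}\ls\ep_0^2\,t^{-d(1-1/q)},\qquad1\le q\le\infty,\quad t\ge1.
\end{equation}
Moreover, there is $\gamma_\infty\in\mathfrak S^1$ such that, with $\rho_\infty=\rho_{\cF\gamma_\infty\cF^{-1}}$, $g_\infty=V(\rho_\infty)$ and $U_\infty(t)=U(t)e^{-ig_\infty(-i\nabla)\log t}$,
\[
\|\gamma(t)-U_\infty(t)\gamma_\infty U_\infty(t)^*\|_{\mathfrak S^1}+\|t^d\rho_\gamma(t,t\,\cdot)-\rho_\infty\|_{L^1\cap L^\infty}\ls\ep_0^2\,t^{-\delta'},\qquad t\ge1.
\]
\end{theorem}

One would like this in every dimension, but that statement is false.

\begin{theorem}\label{counter}
Let $d\ge9$, $\lambda\in\RR$, $\mu\ne0$ and $\ep>0$. Put $u_0=\ep(|x|^2-1)e^{-|x|^2}$ and $\gamma_1=|u_0\rangle\langle u_0|$. Then \eqref{KS} has no solution with bounded density on $[1,T]$, for any $T>1$.
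\end{theorem}

\begin{remark}
(1) Together with \cite{KLYY}, the small data theorem holds for $2\le d\le7$. For $d\ge9$ and $\mu\ne0$ it fails, whatever regularity and decay are imposed on the data. We do not decide $d=8$: the proof of Theorem~\ref{main} needs $d/2<3+4/d$, and that of Theorem~\ref{counter} needs $d/2>4+2/d$.

(2) Theorem~\ref{counter} contradicts \eqref{decay} with $q=\infty$ near the initial time. It makes no claim about the trace norm asymptotics of solutions with unbounded density.

(3) The smallness of $\|\rho_{\gamma_1}\|_{L^\infty}$ assumed in \cite{KLYY} follows from our hypothesis by Sobolev embedding. Unlike \cite{KLYY}, we propagate only a weight $m'<m$.
\end{remark}

\subsection{Strategy of Proof}

\subsubsection{Half-Density Formulation}
Following \cite{PS,KLYY}, write $\gamma=\kappa\kappa^*$ and regard the kernel of $\kappa$ as a function of $x$ with values in $\cH=L^2_y$. If $|\cdot|$ denotes the norm of $\cH$, then $\rho_\gamma=|\kappa|^2$, and it is enough to solve
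\begin{equation}\label{half}
i\partial_t\kappa+\tfrac12\Delta\kappa=V(|\kappa|^2)\kappa,\qquad\kappa(1)=\gamma_1^{1/2}.
\end{equation}
As in \cite{KLYY}, the pseudo-conformal transformation turns \eqref{decay} into an $L^\infty$ bound for a function $v(t)$, $0<t\le1$. Once $v$ is known to be H\"older continuous, the ODE argument of \cite{HN} finishes the proof.

\subsubsection{Dispersive PDE Approach}
We do not use a chain rule in $H^m$. A source at spatial frequency $N$ radiates only if it has time frequency about $N^2$, so we estimate the nonlinearity in time. Trading two spatial derivatives for one time derivative is familiar from the local theory \cite{Ka,Pe}. Three further gains are needed.

First, the nonlinearity is rough only while $v(\cdot,x)$ passes near zero, and such passages can be counted. This is the mechanism behind the composition theorems of Bourdaud--Meyer \cite{BM} and Oswald \cite{Os}; Lemma~\ref{count} is the version we use.

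Second, the nonlinearity is odd. Near a zero $x$, the even part $v(x+y)+v(x-y)$ therefore behaves as if it had almost two derivatives. This limits the speed of the passages (Lemma~\ref{zeros}).

Third, the passages are short, while a wave that focuses on a small ball has slowly varying modulus. Only a small part of the radiation can therefore focus. We propagate this fact through the rough potential by measuring the radiation on all balls and for all focusing times (Lemma~\ref{energy}).

In Theorem~\ref{counter}, the zero of $u_0$ on the unit sphere emits waves of $L^2$ size $N^{-7/2-2/d}$ at frequency $N$. Focusing at the origin multiplies this by $N^{(d-1)/2}$.

\subsection{Structure of the Paper}
Section~\ref{prelim} contains the counting lemma and sets up a bootstrap, which is closed in Section~\ref{global}. Theorems~\ref{main} and~\ref{counter} are proved in Sections~\ref{scatt} and~\ref{fail}.

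\section{Preliminaries}\label{prelim}

\subsection{Notations}
Put $p=2/d$, $F(z)=|z|^pz$ and $L=i\partial_t+\frac12\Delta$. Let $P_{\le N}$ be a smooth radial Fourier cutoff, equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$. Let $Q_{\le N}$ be the analogous cutoff in time frequency, with $N$ replaced by $N^2$. The dyadic pieces are $P_N$ and $Q_N$, with $P_1=P_{\le1}$ and $Q_1=Q_{\le1}$. For $0<R\le\infty$ set
\[
\|g\|_{[R]}=\sup_{x_0}\|g\|_{L^2(B(x_0,R))},\qquad
\|g\|_{[t,R]}=\sup_{x_0}t^{-1/2}\|g\|_{L^2([t/2,2t]\times B(x_0,R))}.
\]
The kernel of $U(\tau)P_{\le N}$ is $O(N^d)$, and it is $O(N^d|Nx|^{-j})$ for every $j$ when $|x|\gg N|\tau|+1/N$. Hence
\begin{equation}\label{speed}
\|P_Ng\|_{L^\infty}\ls N^{d/2}\|P_Ng\|_{[1/N]},\qquad
\|U(\tau)P_Ng\|_{[R]}\ls\|P_Ng\|_{[R]}\quad\text{if }R\gtrsim N|\tau|+1/N.
\end{equation}

The real derivatives of $F$ satisfy $|D^jF(z)|\ls|z|^{1+p-j}$. If $z,z'$ lie in a set of diameter $O$ on which $|\cdot|$ has supremum $S$, then
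\begin{equation}\label{taylor}
|DF(z')-DF(z)|\ls S^{p-1}O,\qquad|F(z')-F(z)-DF(z)(z'-z)|\ls S^{p-1}O|z'-z|.
\end{equation}
To see this, treat $O\le S/2$ and $O>S/2$ separately.

Given $v$, we write $W=\lambda|\cdot|^{-1}*|v|^2$ and $\cN=Vv=\mu F(v)+Wv$. Since $d\ge4$,
\begin{equation}\label{hartree}
\sum_{j\le2}\|\nabla^jW\|_{L^\infty}\ls\|v\|_{L^2\cap L^\infty}^2,\qquad
\|(|\cdot|^{-1}*g)v\|_{L^2}\ls\|g\|_{L^1}\|v\|_{L^2\cap L^\infty}.
\end{equation}
In particular, $v\mapsto\cN$ is Lipschitz in $L^2$ on bounded subsets of $L^2\cap L^\infty$.

\subsection{Passages Near Zero}
Let $f$ be a continuous $\cH$-valued function of one variable. For an interval $I$ with concentric triple $3I$, put
\[
S_I=\sup_{3I}|f|,\qquad O_I=\operatorname{diam}f(3I),\qquad e_I=\inf_{l\text{ affine}}\ \sup_{3I}|f-l|.
\]
With norms in $L^2(3I)$, we have the elementary bounds
\begin{equation}\label{sob}
e_I^2\le S_I^2\ls|I|^{-1}\|f\|^2+\|f\|\|f'\|,\qquad e_I^2\ls|I|^3\|f''\|^2.
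\end{equation}
Call $I$ \emph{critical} if $\inf_{3I}|f|\le C_0O_I$, where $C_0$ is a large constant depending only on the Fourier cutoff. Then $S_I\sim O_I$. An interval containing a critical interval is critical. For quantities indexed by dyadic intervals we write $e_k=\sum_{|I|=k}e_I1_I$, and so on.

\begin{lemma}\label{count}
Let $0<q\le n$, $0<\varsigma<\min(q+1,n)$, and $\Phi_I=S_I^{q-n}O_I^n$ (zero if $S_I=0$). For the dyadic subintervals of an interval $I_0$ of length $k_0$,
\[
\int_{I_0}\Phi_k\ls\Big(\frac k{k_0}\Big)^\varsigma\int_{I_0}\Phi_{k_0}+\sum_{k\le k'\le k_0}\Big(\frac k{k'}\Big)^\varsigma\int_{I_0}e_{k'}^q .
\]
The same holds if $\Phi_I$ and $e_I$ are replaced by zero for all noncritical $I$.
\end{lemma}

\begin{proof}
Divide $I$ into intervals $J$ of length $\theta|I|$. Choose an affine $l$ with $\sup_{3I}|f-l|\le2e_I$, and put $h=|l'||I|$. If $e_I\ge\theta h/100$, then $\Phi_J\ls O_I^q\ls_\theta e_I^q$.

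Otherwise $O_J\ls\theta h\ls\theta O_I$. Let $t_*$ minimize $|l|$ on $3I$, and put $j=1+\operatorname{dist}(J,t_*)/|J|$. Since $|l(t)|\ge\max(|l(t_*)|,|l'||t-t_*|)$ on $3I$,
\[
S_J\gtrsim|l(t_*)|+j\theta h\gtrsim j\theta S_I .
\]
Thus $\Phi_J\ls\theta^qj^{q-n}\Phi_I$. In both cases
\[
\int_I\Phi_{\theta|I|}\le C\theta^{\min(q+1,n)}\log(2/\theta)\,|I|\Phi_I+C_\theta|I|e_I^q .
\]
Fix a dyadic $\theta$ for which the first coefficient is at most $\theta^\varsigma$, and iterate, using a ratio between $\theta$ and $1$ in the last step. The final assertion holds because a noncritical interval has no critical subinterval.
\end{proof}

\subsection{Pseudo-Conformal Transformation}\label{pc}
The substitution
\begin{equation}\label{pct}
\kappa(T,x)=(iT)^{-d/2}e^{i|x|^2/2T}\,\overline{v(1/T,x/T)},\quad\text{that is,}\quad
\cF U(-T)\kappa(T)=\overline{U(-1/T)v(1/T)},
\end{equation}
turns \eqref{half} into $Lv=t^{-1}\cN$ on $(0,1]$. The hypothesis of Theorem~\ref{main} becomes $\|v(1)\|_{H^m}\le\ep_0$.

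We prove uniform bounds for the regularized problem
\begin{equation}\label{reg}
Lv=c(t)\cN\quad(t\in\RR),\qquad v(1)\in H^\infty,\quad\|v(1)\|_{H^m}\le\ep_0.
\end{equation}
Here $c\in C_c^\infty((0,2))$ is real, with $|c^{(j)}(t)|\le C_jt^{-1-j}$. Also $F(z)$ is replaced by $\zeta(n|z|)F(z)$, where $\zeta$ is a fixed smooth real function that vanishes near $0$ and equals $1$ on $[1,\infty)$. We keep the symbols $F,V,\cN$. The bounds on $D^jF$ are uniform in $n$, the map $F$ is odd, $V$ is real, and mass is conserved. No constant below depends on $n$ or on the support of $c$.

Let $4\le d\le7$. We may assume $m\le d/2+1/100$. Define $\alpha$, $s$, $\beta$, $b$ by
\[
m=\frac d2+\frac98\alpha,\qquad s=\frac74,\qquad\beta=\frac d2-s+\alpha,\qquad
b=\begin{cases}1/8,&d=4,5,\\12/25,&d=6,7.\end{cases}
\]
Since $2/7\le p\le1/2$, one checks that
\begin{equation}\label{numbers}
\begin{gathered}
1+p<s<\tfrac32+p,\qquad2ps\ge1,\qquad b<\min\{\tfrac12,(s-\alpha)p\},\qquad2b\le\beta,\\
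1+2b<m<2+s,\qquad m+\alpha<\min\{3+2p,\ 2+2p+2b\}.
\end{gathered}
\end{equation}
Fix $0<\eta\ll\alpha^2$, and put
\[
\delta=\eta^3,\qquad t_N=N^{-2+2\eta},\qquad k_N=N^{-2+\delta}.
\]
Constants $C$ in exponents do not depend on $\eta$.

Take a nonnegative $\varphi\in C_c^\infty((1,2))$ of integral one, and let $\psi(\tau)=\int_\tau^\infty\varphi$. The \emph{radiation} at frequency $N$ is
\[
r_N(t)=\int\varphi(\tau)U(-k_N\tau)P_Nv(t+k_N\tau)\,d\tau .
\]
With $\chi_{t,t'}(\tau)=\psi(\frac{\tau-t}{k_N})-\psi(\frac{\tau-t'}{k_N})$, Duhamel's formula gives
\begin{gather}
r_N(t)=P_Nv(t)-i\int_0^\infty\psi(\tau/k_N)U(-\tau)P_NLv(t+\tau)\,d\tau,\label{r1}\\
U(-t)r_N(t)-U(-t')r_N(t')=-i\int\chi_{t,t'}(\tau)U(-\tau)P_NLv(\tau)\,d\tau.\label{r2}
\end{gather}

Put $\bar R=\min(1,R+Nt)$ and $\Xi=t^{-\delta}(1+t_N/t)^{5/\eta}$. We use three weights, each a function of $(t,N,R)$:
\[
\cA=t^{-\delta}N^{-s}\min(1,R)^\beta,\qquad
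\cB=\Xi N^{-m}\Big(\frac{\bar R^2}t\Big)^b,\qquad
\cC=\Xi N^{-m}\Big(t^{-\eta^2}+\frac{\bar R^2}t\,\frac R{R+Nt}\Big)^b.
\]
Let $\|v\|_X$ be the least $\ep_1$ such that
\begin{align}
\|v(t)\|_{L^\infty}&\le\ep_1,\tag{B1}\label{B1}\\
\|P_Nv(t)\|_{[R]}&\le\ep_1\cA(t,N,R),\tag{B2}\label{B2}\\
\|Q_Nv\|_{[t,R]}&\le\ep_1\cB(t,N,R),\tag{B3}\label{B3}\\
\|U(\sigma-t)r_N(t)\|_{[R]}&\le\ep_1\cC(t,N,R)\tag{B4}\label{B4}
\end{align}
for all $0<t\le8$, dyadic $N\ge1$, $1/N\le R\le\infty$ and $0\le\sigma\le t$.

\begin{proposition}\label{boot}
Let $v$ solve \eqref{reg} with $\|v\|_X\le\ep_1$, where $\ep_0\le\ep_1$ and $\ep_1$ is sufficiently small. Then
\[
\|v\|_X\ls\ep_*:=\ep_0+\ep_1^{1+p}.
\]
\end{proposition}

\section{Global Existence with Dispersive Bounds}\label{global}

We assume the hypotheses of Proposition~\ref{boot} throughout this section. For $t\ge2$ the solution is free, and \eqref{B4} gives $\|P_Nv\|_{L^2}\ls\ep_1N^{-m}$. So the four bounds hold, up to a constant, for all $0<t\ls1$.

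We write $\tau\sim t$ for times in a fixed multiplicative neighborhood of $t$, which may be enlarged finitely many times. At such times the multipliers $Q$ are used only at scales $N$ with $N^2t\gtrsim N^{\eta/2}$. We apply them after a smooth cutoff to a larger such neighborhood. By conservation of mass, this changes $Q_Nv$ by $O(\ep_0N^{-j})$ in $L^2_x$, for every $j$. Errors of size $O(\ep_*N^{-50})$, such as those due to cutoffs, Schwartz tails or nonstationary phase, are called \emph{negligible}.

\subsection{Estimates on the Nonlinear Terms}

By \eqref{speed}, $\|P_Nv\|_{L^\infty}\ls\ep_1t^{-\delta}N^{-\alpha}$. Hence \eqref{B2} extends, up to a constant, to all $R>0$, and
\begin{equation}\label{holder}
|v(t,x+y)-v(t,x)|\ls\ep_1\min(1,t^{-\delta}|y|^\alpha).
\end{equation}

\begin{lemma}\label{space}
At any time $0<t\ls1$,
\begin{align}
\|P_N\cN\|_{[R]}&\ls\ep_1^p\|P_Nv\|_{[R]}+\ep_1^{1+p}\min(1,t^{-\delta}R^\alpha)^p\cA\ls\ep_1^{1+p}\cA,&&R\ge1/N,\label{PN}\\
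\|DF(v(\cdot+y))-DF(v)\|_{[R]}&\ls R^{d/2}(\ep_1t^{-\delta}R^\alpha)^p(|y|/R)^{1/2},&&|y|\le R\ls1.\label{DF}
\end{align}
\end{lemma}

\begin{proof}
Let $R\ls1$ or $R=\infty$, put $R_1=\min(1,R)$, and let $|y|\ls R_1$. Cut $\RR^d$ into slabs orthogonal to $y$, of width $k_0=2^j|y|\sim R_1$. We apply Lemma~\ref{count} to $v$ on each segment parallel to $y$ across a slab. By \eqref{sob}, \eqref{B2} and \eqref{holder}, for $k\le k_0$,
\begin{gather*}
\|e_k\|_{[R]}\ls\sum_N\min\{(Nk)^2,(Nk)^{1/2}\}\|P_Nv\|_{[R]}\ls\ep_1t^{-\delta}k^sR_1^\beta,\\
\|e_k\|_{L^\infty}\ls\ep_1\min(1,t^{-\delta}R^\alpha).
\end{gather*}
For $k=k_0$ the same bounds hold for $O_k$, by \eqref{holder} and, if $R=\infty$, by $\|v\|_{H^1}\ls\ep_1t^{-\delta}$.

Jensen's inequality bounds the mean of $e_k^{2p}$ on a ball of radius $R\ls1$ by $(\ep_1t^{-\delta}R^\alpha)^{2p}(k/R)^{2ps}$. As $2ps\ge1$, Lemma~\ref{count} with $q=2p$, $n=2$, $\varsigma>1$, together with \eqref{taylor}, gives \eqref{DF}.

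With $q=2+2p$, $n=4$, $\varsigma>2s$, the same lemma gives
\[
\|F(v(\cdot+y))-F(v)-DF(v)(v(\cdot+y)-v)\|_{[R]}\ls\ep_1^{1+p}\min(1,t^{-\delta}R^\alpha)^p\,t^{-\delta}|y|^sR_1^\beta.
\]
For $N\ge2$, integrate this against the kernel of $P_N$, which is real and has mean zero. In its tail, enlarge $R$ to $|y|$ when $R<|y|\le1$, and use the trivial $L^2$ bound when $|y|>1$. This bounds $P_NF(v)-DF(v)P_Nv$ by the second term in \eqref{PN}. Taylor expansion of $W$ and \eqref{hartree} give
\[
\|[P_N,W]v\|_{[R]}\ls\ep_1^3(N^{-1}\cA+N^{-2}R_1^{d/2})\ls\ep_1^3N^{-1/4}\cA,
\]
which is smaller. The case $N=1$ is trivial.
\end{proof}

From now on $S_I,O_I,e_I$ and criticality refer to the function $v(\cdot,x)$ of time. They depend on $x$.

\begin{lemma}\label{ode}
Suppose that $3I$ consists of times $\sim t$, and put $k=|I|$. There is a function $E_I(x)$ such that
\begin{gather}
\big|v(t'',x)-e^{-i\int_{t'}^{t''}cV}v(t',x)\big|\le E_I(x)\quad(t',t''\in3I),\qquad
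\|E_I\|_{L^2\cap L^\infty}\ls\ep_1t^{-\delta}k^{\alpha/2},\label{E1}\\
\ell^{-d/2}\|E_I^p\|_{[\ell]}\ls\ep_1^pk^{\alpha/12}\min(1,\sqrt k/\ell)^b\qquad(0<\ell\ls1).\label{E2}
\end{gather}
If \eqref{B2} holds with constant $C\ep_*$, then so does \eqref{E1}.
\end{lemma}

\begin{proof}
The equation and \eqref{PN} give $\|\partial_tP_Nv\|_{[R]}\ls\ep_1(N^2+t^{-1})\cA$. By \eqref{sob},
\begin{equation}\label{supPN}
\big\|\sup\nolimits_{3I}|P_Nv|\big\|_{[R]}\ls\ep_1(1+N^2k)^{1/2}\cA(t,N,R).
\end{equation}
Consider $D=v(t'')-v(t')+i\int_{t'}^{t''}cVv=\frac i2\int_{t'}^{t''}\Delta v$. Use the first expression above frequency $\Lambda=k^{-1/2}$ and the second below it. Then $|D|$ is bounded by a constant times
\[
\int_{3I}\big(|\Delta P_{\le\Lambda}v|+t^{-1}|P_{>\Lambda}\cN|\big)\,d\tau+\sup_{3I}|P_{>\Lambda}v|.
\]
Let $E_I$ be a large multiple of this function. The pointwise bound follows by solving $\partial_{t''}(v-D)=-icV(v-D)-icVD$.

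Since $1<s<2$, summation over $N$ gives the $L^\infty$ bound in \eqref{E1}, and also $\|E_I\|_{[R]}\ls\ep_1t^{-\delta}k^{s/2}\min(1,R)^\beta$. Jensen's inequality and $b<(s-\alpha)p$ yield \eqref{E2}. Only \eqref{B2} and \eqref{PN} were used, which proves the last assertion.
\end{proof}

We record some consequences. Since $O_I\le C\ep_1^p(k/t)S_I+E_I$,
\begin{equation}\label{SO}
S_I^{p-1}O_I\ls\ep_1^pk/t+E_I^p\quad\text{for all }I,\qquad S_I\ls E_I\quad\text{for critical }I.
\end{equation}
Summing \eqref{E1} over dyadic times gives, for $t,t'\ls1$,
\begin{equation}\label{modulus}
\big\||v(t)|-|v(t')|\big\|_{L^2\cap L^\infty}+\|W(t)-W(t')\|_{L^\infty}\ls\ep_1(t+t')^{\alpha/2-\delta}.
\end{equation}
As $F$ is Lipschitz, $(V(t')-V(t))v(t)$ obeys the same $L^\infty$ bound. So we may freeze the potential in \eqref{E1}:
\begin{equation}\label{frozen}
\big\|v(\tau)-e^{-iV(t)\int_t^\tau c}v(t)\big\|_{L^\infty}\ls\ep_1t^{\alpha/2-\delta},\qquad\tau\sim t.
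\end{equation}
Finally, \eqref{supPN} shows that $v^*=\sup_{0<\tau\ls1}\tau|v(\tau)|$ has size $O(\ep_1)$ in $L^2\cap L^\infty$.

\subsection{The Amplitude at a Passage}
The next lemma uses the oddness of $F$ to improve the bound $S_I\ls E_I$. Put $N_t=t^{-1/2-2\eta}$. Note that $\Xi\ls t^{-\delta}$ when $N\gtrsim N_t$.

\begin{lemma}\label{zeros}
Let $t_0\ls1$, and let $3I_0$ consist of times $\sim t_0$. Put $a(x)=\sup_{\tau\sim t_0}|v(\tau,x)|$ if $I_0$ is critical at $x$, and $a(x)=0$ otherwise. Then, for all $R$,
\[
\|a^{1+p}\|_{[R]}\ls\ep_1^{1+p}\,t_0^{m/2-b+\alpha/20}\min(1,R)^{2b}.
\]
\end{lemma}

\begin{proof}
Define a norm by
\[
\|g\|_*^{1+p}=\sup_{0<R\le\infty}\min(1,R)^{-2b}\big\||g|^{1+p}\big\|_{[R]}.
\]
It is the maximum of the $L^{2+2p}$ norm and the Morrey norm $\sup_{x_0,R}(R^{-4b}\int_{B(x_0,R)}|g|^{2+2p})^{1/(2+2p)}$. Since $0<4b<d$, the Hardy--Littlewood maximal operator $\cM$ is bounded in both norms \cite{CF}. As $\|v^*\|_*\ls\ep_1$, we may assume that $t_0$ is small.

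\emph{Step 1: a majorant for the errors.} For dyadic $t\ls1$ put
\[
h_t=t^2v^*+\sup_{\tau\sim t}\Big(|Q_{>N_t/16}v|+t|\nabla P_{\le t^{-1/2}}v|+t^{1/2}|P_{>t^{-1/2}}v|\Big)(\tau).
\]
Let $\theta=(m/2-b+\alpha/14)/(1+p)$. By \eqref{numbers}, $\theta<1$. We claim that
\begin{equation}\label{ht}
\|h_t\|_*\ls\ep_1t^\theta.
\end{equation}
The function $h=\sup_{\tau\sim t}|Q_{>N_t/16}v|$ is $O(\ep_1t^{\alpha/2-\delta})$, because the frozen solution in \eqref{frozen} is smooth on the time scale $t$. For $R\ge\sqrt t$, \eqref{sob}, \eqref{B3} and $m>1+2b$ give
\[
\|h\|_{[R]}\ls\ep_1\sum_{N\gtrsim N_t}(N^2t)^{1/2}\cB(t,N,R)\ls\ep_1t^{m/2-b-\delta}\min(1,R)^{2b}.
\]
For these $R$ we multiply by $\|h\|_{L^\infty}^p$. For $R\le\sqrt t$ we use $\|h^{1+p}\|_{[R]}\ls R^{2b}t^{d/4-b}\|h\|_{L^\infty}^{1+p}$. Since $(1+p)/2-9/16>1/14$, both cases agree with \eqref{ht}.

By \eqref{B1}, \eqref{supPN} and $\beta\ge2b$, the last two terms of $h_t$ have norm
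\[
\ls\ep_1t^{1-\delta}\sum_N\min(N,t^{-1/2})\big((1+N^2t)^{1/2}N^{-s}\big)^{1/(1+p)}\ls\ep_1t^{1-\delta},
\]
because $s>1+p$. This proves \eqref{ht}. Now set
\[
\varpi(t,\ell)=(t+t_0)\Big(1+\frac{t_0+\ell^2}t\Big)^4,\qquad
g=\sum_{t\ls1\text{ dyadic}}\frac{t^{-\sqrt\eta}\,\cM h_t}{\varpi(t,0)}.
\]
Then $\|t_0g\|_*\ls\ep_1t_0^{\theta-\sqrt\eta}$. It therefore suffices to prove $a\ls t_0g$.

\emph{Step 2: the even part.} Fix $x$ at which $I_0$ is critical. Write $v_\pm(t,y)=v(t,x\pm y)$, and define $W_\pm$ in the same way. With $\omega=W(t_0,x)$, put
\[
u=e^{i\omega\int_{t_0}^tc}(v_++v_-).
\]
Then $u$ is even in $y$, and $Lu=cH$, where up to the same phase factor $H$ equals
\[
\mu\big(F(v_+)-F(-v_-)\big)+\Big(\frac{W_++W_-}2-\omega\Big)(v_++v_-)+\frac{W_+-W_-}2(v_+-v_-).
\]
For $t_0^2\ls t\ls1$ and $|y|\ls t^{1/4}$, \eqref{SO}, \eqref{modulus} and \eqref{holder} give $|v_\pm|+|W_\pm-\omega|\ls\ep_1t^{\alpha/10}$. Hence in this region
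\[
|H|\ls\ep_1^pt^{\alpha/40}|u|+|y||v_+-v_-|.
\]
Let $\av f_\ell$ be the mean of $|f|$ over $|y|\le\ell$, and define the finite numbers
\[
Z=\sup_{0<t\ls1,\ \ell>0}\frac{\av{u(t)}_\ell}{\varpi(t,\ell)},\qquad Y=\ep_1^pZ+g(x).
\]
We have $\ell\av{v_+-v_-}_\ell\ls(1+\ell^2/t)\cM h_t(x)$, where the index $t$ is rounded up to a dyadic number. Thus
\begin{equation}\label{H}
\av{H(t)}_\ell\ls t^{\sqrt\eta}\varpi(t,\ell)Y\qquad(t_0^2\ls t\ls1,\ \ell\ls t^{1/4}).
\end{equation}

\emph{Step 3: high frequencies.} All kernels used below at time $t$ may be truncated to $|y|\le\ell_t=t^{1/2-3\eta}$. Their tails and the time cutoffs contribute $O(t^j\cM v^*(x))$ for every $j$, and this is absorbed by $\cM h_t(x)$. Note also that $\varpi(t,\ell+\ell_t)\ls t^{-C\eta}\varpi(t,\ell)$.

Let $\Pi$ be $P_{>N_t}$ or $t\partial_tP_{\le N_t}$, with $t$ fixed. The phase factor is smooth on the scale $t$, so $\av{\Pi Q_{>N_t/4}u(t)}_\ell\ls\cM h_t(x)$. On the support of $\Pi Q_{\le N_t/4}$ the symbol of $L$ has size $|\xi|^2$. So $\Pi Q_{\le N_t/4}u$ is the convolution of $cH$ with a kernel bounded by
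\[
C_jN_t^d|N_ty|^{2-d}(1+N_t|y|+N_t^2|\tau|)^{-j}.
\]
This majorant decreases in $|y|$ and has integral $O(N_t^{-2})=O(t)$. In the range of \eqref{H} we obtain
\begin{equation}\label{high}
\av{\Pi u(t)}_\ell\ls t^{\sqrt\eta-C\eta}\varpi(t,\ell)Y.
\end{equation}

\emph{Step 4: low frequencies.} The function $z(t)=P_{\le N_t}u(t)$ solves $Lz=G$, with $G=cP_{\le N_t}H+i(\partial_tP_{\le N_t})u$. Therefore
\[
z(t)=U(t-1)z(1)+i\int_t^1z_\tau(t)\,d\tau,\qquad z_\tau(t)=U(t-\tau)G(\tau).
\]
Each $z_\tau$ is even and has frequency $\ls N_\tau$. By \eqref{H}, \eqref{high} and the kernel bound preceding \eqref{speed}, for $0\le t\le\tau$ and $\tau\ge t_0^2$,
\begin{align}
\av{z_\tau(t)}_\ell&\ls\tau^{-1+\sqrt\eta/2}\varpi(\tau,\ell)Y&&(\ell\le\tau^{1/4}),\label{z1}\\
|z_\tau|+\tau|\nabla^2z_\tau|+\tau|\partial_tz_\tau|&\ls\tau^{-1+\sqrt\eta/2}\varpi(\tau,0)Y&&(|y|\le\sqrt\tau).\label{z2}
\end{align}

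Let $t_0^2\le t\le1$ and $\ell\le t^{1/4}$. Put $T=t+t_0+\ell^2$, so that $T\ls\varpi(t,\ell)$. If $\tau\ge T$, then $\varpi(\tau,0)\sim\tau$. Evenness and \eqref{z2} then give
\[
|z_\tau(t,y)-z_\tau(t_0,0)|\ls T\tau^{-1+\sqrt\eta/2}Y\qquad(|y|\le\ell).
\]
The corresponding difference for $U(t-1)z(1)$ is $O(T\cM v^*(x))=O(TY)$. If $t\le\tau\le T$, we use \eqref{z1} and $\varpi(\tau,\ell)\ls\varpi(t,\ell)$. If $t_0\le\tau\le T$, we bound $z_\tau(t_0,0)$ by \eqref{z2} and $\varpi(\tau,0)\ls T$. Integrating in $\tau$ and adding \eqref{high}, we find, with $z_*=z(t_0,0)$,
\begin{equation}\label{uz}
\av{u(t)-z_*}_\ell\ls\varpi(t,\ell)Y.
\end{equation}

For all other pairs $(t,\ell)$ we have $\varpi\gtrsim1/t$, so $\av{u(t)}_\ell/\varpi\ls\cM v^*(x)\ls g(x)$. Hence $Z\ls|z_*|/t_0+Y$. As $\ep_1$ is small, this gives $Y\ls\ep_1^p|z_*|/t_0+g(x)$. Letting $\ell\to0$ in \eqref{uz} and using $|\omega|\ls\ep_1^2$, we get
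\[
|2v(t,x)-z_*|\ls\ep_1^p|z_*|+t_0g(x)\qquad(t\sim t_0).
\]
Since $I_0$ is critical, this forces $|z_*|\ls t_0g(x)$. Thus $a(x)\ls t_0g(x)$.
\end{proof}

\subsection{Remainder Estimates}
In this subsection $N$ is large, $N^{\eta-2}\ls t\ls1$, $R\ge Nt$, and $\cB=\cB(t,N,R)$. Put
\[
N_1=N^{1-\delta},\qquad K=Q_{\le N_1}\big(\mu DF(v)+W\big).
\]
Partition space-time into boxes, each the product of a cube of side $\ell$ and a time interval of length $\sim\ell/N$. Let $\Av_\ell\Theta$ be the function equal on each box to the mean of $|\Theta|$ there.

\begin{lemma}\label{decomp}
At times $\sim t$ one can write $\cN=\cN^\flat+Kv+\Theta$, where $\|\partial_\tau^j\cN^\flat\|_{L^2_x}\ls_j\ep_1^{1+p}t^{-1}N_1^{2j}$ for all $j$, and
\begin{equation}\label{Theta}
\|\Theta\|_{[t,R]}+(N\ell)^b\|\Av_\ell\Theta\|_{[t,R]}\ls\ep_1^{1+p}\cB,\qquad1/N\le\ell\ls\min(1,Nt).
\end{equation}
\end{lemma}

\begin{proof}
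Let $f=Q_{\le N_1}v$ and $w=v-f$. By \eqref{B3},
\begin{equation}\label{w}
\|w\|_{[t,R]}\ls\ep_1N^{C\eta^2}\cB.
\end{equation}
Cover the times $\sim t$ by finitely many intervals $I_0$ of equal length $\sim t$, as in Lemma~\ref{zeros}. Divide them dyadically into intervals $J$ of length $k\sim N^{-2+3\delta}$. Take a smooth partition of unity $\chi_J$ adapted to the intervals $2J$.

Since $N_1^2k\sim N^\delta$, on $2J$ we have
\[
|w|\le CO_J+N^{-200}v^*,\qquad|\partial_\tau^jf|\ls_jN_1^{2j}(S_J+N^{-200}v^*).
\]
Call $J$ regular at $x$ if it is noncritical and $S_J\ge N^{-100}v^*$. In that case $|f|\sim S_J$ on $2J$, because $C_0$ is large. Hence $|\partial_\tau^jF(f)|\ls_jN_1^{2j}S_J^{1+p}$ there. So
\[
\cN^\flat=\mu\sum_{J\text{ regular}}\chi_JF(f)-\mu\big(Q_{\le N_1}DF(v)\big)f
\]
has the stated bounds. The remainder is $\Theta=\mu\Theta_1+\Theta_2+\mu\Theta_3$, where
\begin{gather*}
\Theta_1=F(v)-F(f)-DF(v)w+\big(Q_{>N_1}DF(v)\big)w,\\
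\Theta_2=(Q_{>N_1}W)v,\qquad\Theta_3=\sum_{J\text{ not regular}}\chi_JF(f).
\end{gather*}

\emph{The term $\Theta_1$.} By \eqref{taylor} and \eqref{SO}, $|\Theta_1|\ls(\ep_1^pk/t+E_J^p)|w|$ on $J$, up to a negligible error. Apply Cauchy--Schwarz on each cube, and use \eqref{E2}, \eqref{w} and $N\ell\ls N^2t$. The contribution to \eqref{Theta} is
\[
\ls\ep_1^{1+p}N^{C\eta^2}\big((N^2t)^{b-1}+k^{\alpha/12}\big)\cB\ls\ep_1^{1+p}\cB.
\]

\emph{The term $\Theta_2$.} The continuity equation gives $\partial_\tau W=B(v,v)$, with $B(g,h)=-\lambda\operatorname{div}|\cdot|^{-1}*\operatorname{Im}(\nabla g,h)_\cH$. We have $\nabla|x|^{-1}\in L^q+L^\infty$ for $1\le q<2$, and $\Delta|x|^{-1}\in L^1+L^\infty$. Moving the derivative off $g$ and using Young's inequality, we get
\[
\|B(g,h)\|_{L^2+L^\infty}+\|B(h,g)\|_{L^2+L^\infty}\ls\|g\|_{L^2}\|h\|_{H^{3/2}\cap L^\infty}.
\]
In $Q_{>N_1}B(v,v)$ one factor may be replaced by $Q_{>N_1/4}v$. The other has size $O(\ep_1t^{-\delta})$ in $H^{3/2}\cap L^\infty$. Inverting $\partial_\tau$ and using $t^{-b}\ls N^{2b}$,
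\[
\|\Theta_2\|_{[t,\infty]}\ls\ep_1^3N^{-2+C\eta^2}\,\Xi N^{-m}t^{-b}\ls\ep_1^3N^{-1}\cB.
\]
This suffices, as $(N\ell)^b\ls N^{1/2}$.

\emph{The term $\Theta_3$.} Put $a_I=S_I$ for critical $I$, and $a_I=0$ otherwise. Up to a negligible error, $|\Theta_3|\ls\sum_Ja_J^{1+p}1_{2J}$. So it suffices to estimate $a_k^{1+p}$ on each $I_0$. Set
\[
\cD(k')=\ep_1^{1+p}\,k'^{\,\alpha/30}(k'N^2)^{m/2}\cB,\qquad k\le k'\le|I_0|.
\]
Let $e_I'$ be the quantity $e_I$ for the function $Q_{>N_t}v$. By \eqref{sob}, \eqref{B3} and $1+2b<m<4$,
\begin{equation}\label{eprime}
\|e_{k'}'\|_{[t,R]}\ls\ep_1\sum_{N'\gtrsim N_t}\min\{(k'N'^2)^2,(k'N'^2)^{1/2}\}\cB(t,N',R)\ls\ep_1(k'N^2)^{m/2}\cB.
\end{equation}
Suppose that $I\subset I_0$ is critical and $|I|=k'$. Then $I_0$ is critical, so $|\partial_\tau^2Q_{\le N_t}v|\ls N_t^4a$, with $a$ as in Lemma~\ref{zeros}. Also $e_I\ls E_I$ by \eqref{SO}. Consequently
\begin{equation}\label{eI}
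e_I^{1+p}\ls(k'N_t^2)^{2+2p}a^{1+p}+e_I'E_I^p.
\end{equation}
By Lemma~\ref{zeros}, the first term has norm $\ls(k'/t)^{2+2p}\cD(t)\ls\cD(k')$ in $\|\cdot\|_{[t,R]}$. By \eqref{eprime} and \eqref{E2}, the second has norm $\ls\cD(k')$, and its average $\Av_\ell$ has norm $\ls(\sqrt{k'}/\ell)^b\cD(k')$.

For each $x$, apply the critical version of Lemma~\ref{count} with $q=2+2p$, $n=5$ and $\varsigma=m+\alpha$. Integration in $x$ gives
\[
\|a_{k'}^{1+p}\|_{[t,R]}\ls\cD(k'),\qquad k\le k'\le|I_0|.
\]
Since $\cD(k)\ls\ep_1^{1+p}N^{-\alpha/20}\cB$, this settles the first term of \eqref{Theta}. It also settles the second if $\ell/N\ls k$.

Otherwise let $k_1\sim\ell/N$ be the dyadic time length of the boxes. Apply the lemma again on each interval of length $k_1$, now with $q=1+p$, $n=5$ and $\varsigma=(m+\alpha+1)/2<2+p$. The first terms of \eqref{eI} sum to their value at $k'=k_1$. Thus
\begin{align*}
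\|\Av_\ell a_k^{1+p}\|_{[t,R]}&\ls\Big(\frac k{k_1}\Big)^\varsigma\cD(k_1)+\sum_{k\le k'\le k_1}\Big(\frac k{k'}\Big)^\varsigma\Big(\frac{\sqrt{k'}}\ell\Big)^b\cD(k')\\
&\ls\Big[\Big(\frac k{k_1}\Big)^{1/2}+\Big(\frac{\sqrt k}\ell\Big)^b\Big]\cD(k)\ls\ep_1^{1+p}(N\ell)^{-b}\cB.\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{nonres}
Let $r=\sum_{N/64\le N''\le64N}r_{N''}$. For $N/8\le N'\le8N$, up to a negligible error,
\[
\|Q_{N'}(v-r)\|_{[t,R]}\ls\ep_1^{1+p}N^\delta(N^2t)^{-1}\cB.
\]
\end{corollary}

\begin{proof}
In $Q_{N'}(c\cN)$ the term $\cN^\flat$ is negligible, and only time frequencies $\sim N^2$ of $v$ contribute to $Kv$. So Lemma~\ref{decomp} and \eqref{B3} give
\[
\|Q_{N'}Lv\|_{[t,R]}\ls\ep_1^{1+p}t^{-1}\cB.
\]
On the support of $Q_{N'}(1-\sum P_{N''})$ the symbol of $L$ has size $N^2+|\xi|^2$. Its inverse there has a kernel of $L^1$ norm $O(N^{-2})$, rapidly decreasing in $N^2\tau$. For the remaining terms $Q_{N'}(P_{N''}v-r_{N''})$, use \eqref{r1}, which commutes with $Q_{N'}$, and \eqref{speed}. This gives the factor $k_N$.
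\end{proof}

\subsection{Energy Estimates}

\begin{lemma}\label{energy}
The bound \eqref{B4} holds with constant $C\ep_*$.
\end{lemma}

\begin{proof}
If $N\ls1$ or $N^2t\le N^\eta$, then $\Xi N^{-m}\gtrsim1$ and conservation of mass suffices. Assume otherwise. For $t>1$ we have $\cC\sim N^{-m}$, so in that case we may take $R=\infty$ and $\sigma=0$. By \eqref{r1}, \eqref{PN} and $m<2+s$,
\[
\|r_N(1)\|_{L^2}\ls\ep_*N^{-m}.
\]

Let $h$ be supported in a ball of radius $R$, centered at $0$ after translation, with $\|h\|_{L^2}=1$. Put $\phi(\tau)=U(\tau-\sigma)P_Nh$. By \eqref{r2} we must estimate $\int\chi_{t,1}(c\cN,\phi)_{L^2}\,d\tau$.

Split $\chi_{t,1}$ smoothly into pieces $\chi_T$ supported where $\tau-\sigma\sim T$, with $T\gtrsim k_N$ dyadic. Their derivatives of order $j$ are $O(k_N^{-j})$. On their supports, $\tau\sim t_1:=\sigma+T\gtrsim t$. We claim that
\begin{equation}\label{piece}
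\Big|\int\chi_T(c\cN,\phi)_{L^2}\,d\tau\Big|\ls\ep_*(T/t_1)^{1/2-b}\,\cC(t_1,N,R).
\end{equation}
The function $t^\delta\cC(t,N,R)$ is nonincreasing in $t$. So \eqref{piece} can be summed over $T$, and the lemma follows.

Below, $\cB$ and $\cC$ are evaluated at $(t_1,N)$. Enlarging $R$ does not change the size of $\cC$ until $R$ reaches $t_1^{-\eta^2}\max(1/N,Nt_1^2)$. We may therefore assume that $R$ is at least this number. With $\ell=\max(1/N,T/R)$, we then have
\begin{equation}\label{ell}
NR\gtrsim N^{\eta^2},\qquad\ell\ls\min(t_1^{\eta^2},Nt_1),\qquad(T/t_1)^b(N\ell)^{-b}\cB(R+Nt_1)\ls\cC(R).
\end{equation}
Up to negligible errors, $\phi$ is supported in $|x|\ls R+NT$, and it equals $\tilde\phi=U(\tau-\sigma)\tilde h$, where $\tilde h=1_{|x|\le2R}P_Nh$. We insert the decomposition of Lemma~\ref{decomp}. Since $\phi$ has time frequency $\sim N^2$, the term $\cN^\flat$ is negligible.

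\emph{The remainder.} Suppose $R<NT$, and put $\tau'=\tau-\sigma$. Then
\begin{equation}\label{chirp}
e^{-i|x|^2/2\tau'}\tilde\phi(\tau,x)=(i\tau')^{-d/2}\cF\big(e^{i|\cdot|^2/2\tau'}\tilde h\big)(x/\tau').
\end{equation}
This function has spatial frequency $\ls1/\ell$. On $|x|\ls NT$, a time derivative costs $O(N/\ell)$ in $L^2$. Sobolev's inequality on the boxes $\square$ meeting $\operatorname{supp}\chi_T\times\{|x|\ls NT\}$ therefore gives
\[
\sum_\square|\square|\sup_\square|\tilde\phi|^2\ls T.
\]
By Cauchy--Schwarz and \eqref{Theta}, the contribution of $\Theta$ is
\begin{equation}\label{contr}
\ls\ep_1^{1+p}(T/t_1)^{1/2}(N\ell)^{-b}\cB(R+Nt_1).
\end{equation}
If $R\ge NT$, then $N\ell=1$, and \eqref{contr} follows from the first term of \eqref{Theta}. By \eqref{ell}, this bound is acceptable.

\emph{The linear term.} Let $\tilde Q=\sum_{N/8\le N'\le8N}Q_{N'}$. The factors $K$, $c$ and $\chi_T$ vary on time scales $\gtrsim k_N$. So we may replace $v-r$ by $\tilde Q(v-r)$, with negligible error. By Corollary~\ref{nonres} and $N\ell\ls N^2t_1$, the contribution of $K(v-r)$ is then bounded by \eqref{contr}.

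It remains to treat $Kr$. Split the real-linear operator $K$ into its complex-linear and antilinear parts, $K=K^++K^-$. Up to negligible errors, $r$ and $\phi$ have negative time frequencies of size $N^2$. Thus $K^-r$ has positive ones, and its contribution is negligible. For $K^+$ we prove, at each time $\tau\in\operatorname{supp}\chi_T$, that
\begin{equation}\label{lin}
|(K^+r,\phi)_{L^2}|\ls\ep_1^{1+p}\cC(R).
\end{equation}
Integration against $\chi_Tc$ gives a factor $T/t_1$, so this completes the proof of \eqref{piece}.

If $R\ge NT$, then \eqref{lin} follows from $|K|\ls\ep_1^p$, the localization of $\phi$, and \eqref{B4} with focusing time $\tau$.

Let $R<NT$. Decompose $K^+$ in spatial frequency into pieces $K_\Lambda$, with $\Lambda=2^j/\ell\ls N$. The first piece contains all lower frequencies, and the last, with $\Lambda\sim N$, all higher ones. By \eqref{ell}, $t_1^{-\delta}\ell^\alpha\ls1$. So \eqref{DF}, \eqref{hartree} and the frequency localization of \eqref{chirp} give
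\[
\|K_\Lambda^*\tilde\phi\|_{L^2}\ls\ell^{-d/2}\|K_\Lambda\|_{[\ell]}\ls\ep_1^p(\Lambda\ell)^{-1/2}.
\]
For every piece but the last, Galilean invariance shows that $U(\sigma-\tau)(K_\Lambda^*\tilde\phi)$ is supported in $|x|\ls R+\Lambda T\sim\Lambda\ell R$. We pair it with $U(\sigma-\tau)r(\tau)$ and use \eqref{B4}. For the last piece we use instead that $\tilde\phi$ is localized to $|x|\ls NT\sim\Lambda\ell R$, and apply \eqref{B4} with focusing time $\tau$. Since $\Lambda\ell R\ls Nt_1$, we have $\cC(\Lambda\ell R)\ls(\Lambda\ell)^b\cC(R)$. Hence
\[
|(K^+r,\phi)_{L^2}|\ls\ep_1^{1+p}\sum_\Lambda(\Lambda\ell)^{b-1/2}\cC(R),
\]
and \eqref{lin} follows because $b<1/2$.
\end{proof}

\subsection{Proof of Proposition \ref{boot}}
Lemma~\ref{energy} improves \eqref{B4}. We improve the other three bounds in turn.

\emph{The bound \eqref{B3}.} Conservation of mass again suffices if $N\ls1$ or $N^2t\le N^\eta$. Otherwise we may take $R\ge Nt$, and then $\cC\ls\cB$. Lemma~\ref{energy} and Corollary~\ref{nonres} give $\|Q_Nv\|_{[t,R]}\ls\ep_*\cB$.

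\emph{The bound \eqref{B2}.} We may assume that $N$ is large. For $t\ge t_N$, since $\beta\ge2b$ and $m=s+\beta+\alpha/8$,
\[
\cC\ls t^{-\delta}N^{\eta^2-m}(N\min(1,R))^{2b}\ls N^{-\alpha/10}\cA.
\]
For $R\ge R_0:=Nt_N$, let $Y_R=\sup_{N^{-2}\le t\le8}\|P_Nv(t)\|_{[R]}/\cA(t,N,R)$. Use \eqref{r1} for $t\ge t_N$, and Duhamel's formula from $t_N$ for $t\le t_N$. By \eqref{speed}, \eqref{PN} and Lemma~\ref{energy},
\[
Y_R\ls\ep_*N^{-\alpha/10}+\ep_1^pY_R+\ep_1^{1+p}\min(1,N^{2\delta}R^\alpha)^p.
\]
Thus $Y_R\ls\ep_*$ and $Y_{R_0}\ls\ep_*N^{-\alpha/10}$. The second bound covers the radii $1/N\le R\le R_0$, because $R_0/R\le N^{2\eta}$. For $t\le N^{-2}$, Duhamel's formula from $N^{-2}$, together with \eqref{speed} and \eqref{PN}, gives the bound $C\ep_*\cA$ for all $R\ge1/N$.

\emph{The bound \eqref{B1}.} By the last assertion of Lemma~\ref{ode}, \eqref{modulus} now holds with $\ep_*$ in place of $\ep_1$. Since $\|v(1)\|_{L^\infty}\ls\ep_0$, we get $\|v(t)\|_{L^\infty}\ls\ep_*$. \qed

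\section{Modified Scattering}\label{scatt}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence and decay.} Let $v_1$ correspond to $\gamma_1^{1/2}$ under \eqref{pct}. In \eqref{reg}, take $c=1/t$ on $[1/n,1]$ and data $\theta P_{\le n}v_1$, with $0\le\theta\le1$.

For fixed $n$ the nonlinearity is smooth and acts only on a compact time interval. So the solution stays in $H^\infty$ as long as it is bounded, and it depends continuously on $\theta$. The norm $\|v\|_X$ is controlled by finitely many space and time derivatives of $v$ in $L^\infty_tL^2_x$, so it is continuous in $\theta$. It vanishes at $\theta=0$. Proposition~\ref{boot}, with $\ep_1$ a large multiple of $\ep_0$, therefore gives solutions $v_n$ at $\theta=1$ with $\|v_n\|_X\ls\ep_0$.

The regularization changes $F(z)$ by $O(n^{-p}|z|)$, and $\cN$ is Lipschitz in $L^2$. By Gronwall's inequality, $v_n$ converges in $C([t,1];L^2)$, for each $t>0$, to a solution of $Lv=t^{-1}\cN$. The bounds \eqref{B1} and \eqref{B2} pass to the limit. So does $\|P_Nv(t)\|_{L^2}\ls_tN^{-m}$, which follows from \eqref{B4}, \eqref{r1} and \eqref{PN}. Hence $v\in C((0,1];H^{m'})$ for $m'<m$.

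Define $\kappa$ by \eqref{pct} and put $\gamma=\kappa\kappa^*$. Then $\gamma$ solves \eqref{KS} and has the stated continuity. The identity $T^d\rho_\gamma(T,Tx)=|v(1/T,x)|^2$ gives \eqref{decay}.

\emph{Uniqueness.} Any solution has a bounded potential on compact time intervals. It therefore equals $\mathcal U(t)\gamma_1\mathcal U(t)^*$, where $\mathcal U$ is the unitary propagator for that potential. The function $\mathcal U(t)\gamma_1^{1/2}$ is a bounded solution of \eqref{half}. Such solutions are unique, by the Lipschitz property of $\cN$.

\emph{Asymptotics.} Let $\Psi(t)=\int_t^1V(\tau)\,d\tau/\tau$. Passing to the limit in \eqref{E1} and summing over dyadic times, we find $v_0$ such that
\[
\|e^{-i\Psi(t)}v(t)-v_0\|_{L^2\cap L^\infty}\ls\ep_0t^{\alpha/3}.
\]
Put $\rho_\infty=|v_0|^2$, $g_\infty=V(\rho_\infty)$ and $\delta'=p\alpha/3$. The convergence of the density follows. Also $\|V(t)-g_\infty\|_{L^\infty}\ls t^{\delta'}$, so $\Psi(t)=-g_\infty\log t+\Psi_0+O_{L^\infty}(t^{\delta'})$ for a real function $\Psi_0$.

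By \eqref{B2}, $\|U(-t)v(t)-v(t)\|_{L^2}\ls\ep_0t^{1/2-\delta}$. With $\kappa_\infty=\cF^{-1}(e^{-i\Psi_0}\overline{v_0})$, \eqref{pct} now gives
\[
\|\kappa(T)-U_\infty(T)\kappa_\infty\|_{\mathfrak S^2}\ls\ep_0T^{-\delta'}.
\]
Set $\gamma_\infty=\kappa_\infty\kappa_\infty^*$. H\"older's inequality for Schatten norms completes the proof.
\end{proof}

\section{Failure in Dimensions $d\ge9$}\label{fail}

\begin{proof}[Proof of Theorem \ref{counter}]
Suppose that a solution with bounded density exists. As in the uniqueness proof, after a time translation we obtain a bounded scalar solution of $Lu=\cN$ with $u(0)=u_0$. Since $u_0$ is real, the rule $u(-t)=\overline{u(t)}$ extends it to an interval $[-T_0,T_0]$.

Let $\cN_0=\cN(0)$. This function is real and radial, and it is the sum of a Schwartz function and a function supported in $|x|\le2$. Its only singularity is a smooth nonvanishing multiple of $||x|-1|^p(|x|-1)$. Therefore
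\begin{equation}\label{N0}
\cN_0\in H^{3/2},\qquad\cN_0\notin H^{3/2+p}.
\end{equation}

\emph{Step 1: time regularity.} Duhamel's formula gives $\|u(k)-u_0\|_{L^2}\ls|k|$. By Gronwall's inequality, $u$ and $\cN$ are Lipschitz in time with values in $L^2$. In particular $u(\cdot,x)$ is absolutely continuous for almost every $x$, and
\[
u(t)=U(t)u_0-i\int_0^tU(\tau)\cN_0\,d\tau+O_{L^2}(t^2).
\]
Write $\Delta_k^2u(t)=u(t+k)+u(t-k)-2u(t)$. By \eqref{N0}, $\|\Delta_k^2u(0)\|_{L^2}\ls k^{7/4}$.

Put $\nu=3/2+3p/4<7/4$. For $k_*>0$, let $\varpi(k)=k\max(k,k_*)^{\nu-1}$ and
\[
Y(T)=\sup_{k>0,\ |t|+k\le T}\|\Delta_k^2u(t)\|_{L^2}/\varpi(k)<\infty.
\]
Let $T<T'\le T_0$. Linear interpolation at the successive dyadic midpoints of $3I\subset[-T',T']$ gives
\[
\|e_I\|_{L^2_x}\ls\sum_{j\ge1}2^{j/2}\,Y(T')\,\varpi(2^{-j}|3I|)\ls Y(T')\varpi(|I|).
\]
Also $\|O_I\|_{L^2_x}\ls|I|$. By \eqref{taylor} and \eqref{hartree},
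\[
|\Delta_k^2F(u)|\ls|\Delta_k^2u|+S_k^{p-1}O_k^2,\qquad\|\Delta_k^2(Wu)\|_{L^2}\ls\|\Delta_k^2u\|_{L^2}+k^2.
\]
Apply Lemma~\ref{count} with $q=2+2p$, $n=4$ and $2\nu<\varsigma<3+2p$, on intervals whose length is a small multiple of $T'-T$. Since $u$ is bounded, $e_I^q\ls e_I^2$ and $\Phi_I\ls O_I^2$. For $k\ll T'-T$ we obtain
\begin{equation}\label{D2N}
\|\Delta_k^2\cN\|_{L^2([-T,T]\times\RR^d)}\ls T_0^{1/2}\big(Y(T')+(T'-T)^{-1}\big)\varpi(k).
\end{equation}

Now use Duhamel's formula for $\Delta_k^2u$, and the Lipschitz bound when $k\gtrsim T'-T$. This yields
\[
Y(T)\le C(T'-T)^{-1}+CT_0Y(T').
\]
Decrease $T_0$ so that $CT_0\le1/4$, and iterate along $T_j=(1-2^{-j})T_0$, $j\ge1$. We get a bound for $Y(T_0/2)$ that does not depend on $k_*$. Letting $k_*\to0$, we see that the left side of \eqref{D2N} is $O(k^\nu)$ for $T=T_0/4$.

Let $\zeta\in C_c^\infty((-T_0/4,T_0/4))$ equal $1$ near $0$, and put $G_N=\sum_{N/8\le N'\le8N}Q_{N'}(\zeta\cN)$. The bound on second differences implies
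\begin{equation}\label{GN}
\|G_N\|_{L^2_{t,x}}\ls N^{-2\nu}=N^{-3-3p/2}.
\end{equation}

\emph{Step 2: the initial radiation.} Fix $\delta>0$, small in terms of $d$, and define $k_N$ and $r_N$ for $u$ as in Section~\ref{pc}. In \eqref{r1} at $t=0$, replace $\cN(\tau)$ by $\cN_0$ and integrate by parts in $\tau$. Since $u_0$ is a Schwartz function,
\[
r_N(0)=h_N+O_{L^2}(N^{-4+2\delta}),\qquad h_N=2|\nabla|^{-2}P_N\cN_0.
\]
By \eqref{N0}, $\|h_N\|_{L^2}\ge N^{-7/2-p-\delta}$ for infinitely many dyadic $N$. We consider only such $N$.

\emph{Step 3: focusing.} If $h$ has frequency $\sim N$, polar coordinates and Plancherel's theorem in time give
\begin{equation}\label{origin}
\|(U(t)h)(0)\|_{L^2_t(\RR)}\ls N^{d/2-1}\|h\|_{L^2}.
\end{equation}
The two sides are comparable when $h$ is radial. As $h_N$ is real, $|(U(t)h_N)(0)|$ is even in $t$. By the localization of $\cN_0$ and nonstationary phase, the times $|t|\ge C_1/N$ contribute $O(N^{-j})$ to its $L^2$ norm for every $j$, provided $C_1$ is large.

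For $0\le t\le C_1/N$, use \eqref{r2} with $t'=0$. Since $\chi_{t,0}$ varies on the scale $k_N$, we may replace $\cN$ by $G_N$, with an error $O(N^{-j})$ for every $j$. By \eqref{GN}, the norm of $G_N$ in $L^1([0,2C_1/N];L^2_x)$ is $O(N^{-7/2-3p/2})$. So \eqref{origin} and Minkowski's inequality give
\begin{align*}
\|r_N(t,0)\|_{L^2(0,C_1/N)}&\ge N^{d/2-1}\big(C^{-1}\|h_N\|_{L^2}-CN^{-4+2\delta}-CN^{-7/2-3p/2}\big)\\
&\gtrsim N^{d/2-9/2-p-\delta}.
\end{align*}

On the other hand, the kernel of $U(\tau)P_N$ has $L^1$ norm $O(N^{d\delta})$ for $|\tau|\le2k_N$. Since $u$ is bounded, the left side is $O(N^{-1/2+d\delta})$. Letting $N\to\infty$ gives
\[
\frac d2-4-\frac2d\le(d+1)\delta.
\]
For $d\ge9$ the left side is positive, so this is false when $\delta$ is small.
\end{proof}

\end{document}
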